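\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\builds}[1][]{\vdash_{#1}}
\newcommand{\fbuilds}[1][]{\models_{#1}}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\dfg}[1]{\mathsf{D}^{\mathrm{fg}}(#1)}
\newcommand{\dsg}[1]{\mathsf{D}^{\mathrm{sg}}(#1)}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{introthm}{Theorem}
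\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Complete intersections and two-term complexes]{Two-term complexes and the proxy small criterion\\ for locally complete intersection maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Briggs, Iyengar, Letz, and Pollitz that a flat, essentially of finite type map $R\to S$ of commutative noetherian rings is locally complete intersection precisely when $S$ is proxy small over $S\otimes_RS$. The argument also covers their extension to maps that are not flat, their criterion in terms of ascent of proxy smallness, and the version for schemes. An explicit two-term complex and an adjunction between singularity categories take the place of Hochschild cohomology and cohomology operators.
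\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the detection of locally complete intersection maps by means of derived categories. A complex over a commutative noetherian ring is \emph{proxy small} when some perfect complex with the same support can be obtained from it using finitely many suspensions, cones, and retracts. Briggs, Iyengar, Letz, and Pollitz~\cite{BILP} proved the following two theorems, and our purpose is to give a simpler proof of them.

\begin{introthm}
\label{ithm:eft}
A flat, essentially of finite type homomorphism $R\to S$ of commutative noetherian rings is locally complete intersection if and only if $S$ is proxy small in $\dcat{S\otimes_RS}$.
\end{introthm}

\begin{introthm}
\label{ithm:local}
A surjection $R\to S$ of commutative noetherian rings that has finite flat dimension is locally complete intersection if and only if every object of $\dcat S$ whose restriction to $R$ is proxy small is itself proxy small.
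\end{introthm}

The most general forms of these results are \cite[Theorems~3.2 and 5.2]{BILP}. Both are contained in Theorem~\ref{th:main} below.

The main difficulty is to produce a regular sequence, and here is how we do it. Let $(R,\fm,k)$ be a local ring and $S=R/I$ a quotient of finite projective dimension, with $I\ne0$. Choose minimal generators $f_1,\dots,f_n$ of $I$ with $f_1$ a nonzerodivisor. Set $Q=R/(f_1)$ and $J=\fm I+(f_2,\dots,f_n)$, and consider the complex of $S$-modules
\[
T=(0\lra \fm/J\lra S\lra 0)\,.
\]
By inspection, $T$ is isomorphic to $k\oplus\shift k$ in $\dcat R$, and to $Q\lotimes_Rk$ in $\dcat Q$. The first isomorphism shows that $T$ is proxy small over $R$. If it is also proxy small over $S$, the second places the Koszul complex of $S$ in the thick subcategory of $\dcat Q$ generated by $Q\lotimes_Rk$. That Koszul complex is perfect over $R$, so by adjunction it has no nonzero endomorphisms in the singularity category of $Q$. Thus $\pdim_QS$ is finite, and one can replace $R$ by $Q$ and repeat.

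The proof in \cite{BILP} is the only earlier one known to us in this generality. It passes to the quotient $\widetilde S$ of $R$ by a maximal regular sequence in $I$, and lets the Hochschild cohomology of $\widetilde S$ over $R$ act on $\dcat{\widetilde S}$. It then computes that cohomology functorially in degree two, lifts the resulting self-extensions of $k$ to $S$, and concludes with the finite generation of Ext modules over the ring of cohomology operators~\cite{AB}. It also relies on the ascent and descent theorems of Dwyer, Greenlees, and Iyengar~\cite{DGI2}, and on a local-to-global principle for dg algebras. None of these tools is needed here. Nor are support varieties, which underlie Pollitz's characterization of complete intersection rings~\cite{Pollitz}, its variant for modules over equipresented rings~\cite{BGP}, and, through \cite{Pollitz}, Letz's proof of Theorem~\ref{ithm:eft} when $R$ is a field~\cite{Letz}.

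Several ideas do come from these sources. Up to suspension, $T$ is the cone of a morphism $k\to\shift^2k$, and such cones are the test objects in \cite{Pollitz,BILP}. The plan of proving that the Koszul complex of $S$ is perfect over an intermediate ring is from \cite{BILP}. Finite projective dimension over the hypersurfaces $R/(f)$ is the test used in \cite{BGP}. The induction follows the pattern of the Ferrand--Vasconcelos theorem~\cite[Theorem~2.2.8]{BH}. The formal arguments in Section~\ref{sec:eft} adapt ones from \cite{BILP,DGI2}; see Remark~\ref{re:credit}. What we add is the explicit description of $T$ in Lemma~\ref{le:test}, and the observation that Lemma~\ref{le:sg} then finishes the argument.

For completeness, in Section~\ref{sec:schemes} we deduce the geometric form of Theorem~\ref{ithm:eft}, which is also from \cite{BILP}.

\begin{introthm}
\label{ithm:schemes}
Let $f\colon Y\to X$ be a morphism of noetherian schemes that is flat, separated, and essentially of finite type, with diagonal $\delta\colon Y\to Y\times_XY$. It is locally complete intersection if and only if some perfect complex with support $\delta(Y)$ lies in the thick $\otimes$-ideal of $\dcat{Y\times_XY}$ generated by $\delta_*\mathcal O_Y$.
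\end{introthm}

\section{Proxy smallness}
\label{sec:ps}

This section fixes notation and recalls standard facts, most of which can be found in \cite{DGI1,DGI2}. Rings are commutative and noetherian. Differential graded (dg) algebras are graded-commutative and concentrated in non-negative homological degrees. We write $\dcat A$ for the derived category of a dg algebra $A$, and $\shift$ for its suspension.

\begin{chunk}
\label{ch:building}
Let $M,N$ be in $\dcat A$. We write $M\fbuilds[A]N$ if $N$ lies in the thick subcategory generated by $M$, and $M\builds[A]N$ if it lies in the localizing subcategory generated by $M$. Both relations are transitive, and the first implies the second. Exact functors preserve the first, and those that commute with coproducts preserve both. This applies to restriction of scalars and to derived tensor products.

One has $A\builds[A]N$ for every $N$. The object $N$ is \emph{small}, or \emph{perfect}, if $A\fbuilds[A]N$.
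\end{chunk}

\begin{chunk}
\label{ch:proxy}
An object $M$ of $\dcat A$ is \emph{proxy small} if there is a small object $W$, called a \emph{small proxy} for $M$, with $M\fbuilds W\builds M$. Derived base change preserves small objects, and hence also small proxies. Proxy smallness \emph{ascends} along a map of rings $R\to S$ if each $S$-complex that is proxy small in $\dcat R$ is so in $\dcat S$.

If $W$ and $N$ are small and $W\builds N$, then $W\fbuilds N$; see \cite[Theorem~2.1]{Neeman1}. Applying this to a small proxy for $M$ gives
\begin{equation}
\label{eq:compact}
\text{$M$ proxy small, $N$ small, and $M\builds N$}\quad\Longrightarrow\quad M\fbuilds N\,.
\end{equation}
\end{chunk}

\begin{chunk}
\label{ch:support}
The support of a complex $M$ over a ring $R$ is the set $\supp M$ of primes $\fp$ with $k(\fp)\lotimes_RM\not\simeq0$. By \cite[Theorem~2.8]{Neeman2}, one has $M\builds[R]N$ if and only if $\supp M\supseteq\supp N$. Thus over a ring the definition in \ref{ch:proxy} agrees with the one in the introduction. Supports are not used again until Section~\ref{sec:schemes}.
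\end{chunk}

\begin{chunk}
\label{ch:truncation}
Let $N$ be a dg $A$-module with bounded homology. Its soft truncations are dg submodules, so $N$ lies in the thick subcategory generated by the modules $\HH iN$, on which $A$ acts through $\HH0A$. Therefore $\HH0A\builds[A]N$. If each $\HH iN$ is finitely generated and projective over $\HH0A$, then $\HH0A\fbuilds[A]N$.
\end{chunk}

\begin{lemma}
\label{le:koszul}
Let $\fm$ be a maximal ideal of a ring $R$, set $k=R/\fm$, and let $K$ be the Koszul complex on a finite generating set for $\fm$.
\begin{enumerate}[\rm(1)]
\item The $R$-module $k$ is proxy small, and hence so is $k\oplus\shift k$.
\item If $M$ is proxy small in $\dcat R$ and $M\lotimes_Rk\not\simeq0$, then $M\fbuilds K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homology of $K$ is a finite dimensional $k$-vector space, so $k\fbuilds K$ by truncation. For any complex $M$, the relation $R\builds k$ gives $M\builds M\lotimes_Rk$. The last complex is a direct sum of suspensions of $k$, so if it is nonzero then $M\builds k$. Taking $M=K$ proves (1). In (2) we get $M\builds k\fbuilds K$, and \eqref{eq:compact} applies.
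\end{proof}

\section{Singularity categories}

The lemma in this section is our substitute for cohomology operators.

\begin{chunk}
\label{ch:sg}
For a ring $R$, let $\dfg R$ be the subcategory of $\dcat R$ of complexes whose total homology is finitely generated. The \emph{singularity category} $\dsg R$ is its Verdier quotient by the small objects. As these form a thick subcategory, a complex is zero in $\dsg R$ exactly when it is small.

Let $R\to Q$ be a surjection of rings with $\pdim_RQ$ finite. Then $Q\lotimes_R-$ and restriction are an adjoint pair of exact functors between $\dfg R$ and $\dfg Q$, and both preserve small objects. The two functors, the unit, and the counit therefore pass to the Verdier quotients, where the triangle identities still hold; this is \cite[Lemma~1.2]{Orlov}. Hence for $M$ in $\dfg R$ and $N$ in $\dfg Q$ one has
\begin{equation}
\label{eq:adjunction}
\Hom_{\dsg Q}(Q\lotimes_RM,N)\cong\Hom_{\dsg R}(M,N)\,.
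\end{equation}
\end{chunk}

\begin{lemma}
\label{le:sg}
Let $R\to Q$ be a surjection of rings with $\pdim_RQ$ finite. Suppose $Q\lotimes_RM\fbuilds[Q]N$ for some $M$ in $\dfg R$. If $N$ is small in $\dcat R$, then it is small in $\dcat Q$.
\end{lemma}

\begin{proof}
Note that $N$ is in $\dfg Q$. The objects $L$ of $\dfg Q$ such that
\[
\Hom_{\dsg Q}(\shift^iL,N)=0\quad\text{for all integers $i$}
\]
form a thick subcategory. It contains $Q\lotimes_RM$, by \eqref{eq:adjunction}, because $N$ is zero in $\dsg R$. So it contains $N$, and the identity of $N$ is zero in $\dsg Q$.
\end{proof}

\section{Surjective maps}

In this section $(R,\fm,k)$ is a local ring, $I\subseteq\fm$ is an ideal, and $S=R/I$.

\begin{chunk}
\label{ch:test}
Fix a minimal generating set $f_1,\dots,f_n$ for $I$, and for $1\le i\le n$ set
\[
J_i=\fm I+(f_j\mid j\ne i)\,.
\]
Thus $I/J_i$ is a one dimensional $k$-vector space spanned by the class of $f_i$. Since $\fm I\subseteq J_i$, the $R$-module $\fm/J_i$ is an $S$-module. The inclusion $\fm\subseteq R$ therefore induces a complex of $S$-modules
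\[
T_i=(0\lra\fm/J_i\lra R/I\lra0)
\]
in degrees $1$ and $0$. Its homology is $\HH1{T_i}=I/J_i\cong k$ and $\HH0{T_i}=k$.
\end{chunk}

\begin{lemma}
\label{le:test}
The complexes in \ref{ch:test} have the following properties.
\begin{enumerate}[\rm(1)]
\item One has $T_i\simeq k\oplus\shift k$ in $\dcat R$.
\item If $f_i$ is a nonzerodivisor and $Q=R/(f_i)$, then $T_i\simeq Q\lotimes_Rk$ in $\dcat Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the complex $0\to\fm\to R\to0$, in degrees $1$ and $0$. It is quasi-isomorphic to $k$.

(1) The natural surjection $C\to T_i$ is bijective on $\operatorname{H}_0$, and the inclusion $\shift(I/J_i)\to T_i$ is bijective on $\operatorname{H}_1$. Their sum $C\oplus\shift(I/J_i)\to T_i$ is thus a quasi-isomorphism.

(2) The element $f_i$ is a nonzerodivisor on both terms of $C$, so $Q\otimes_RC$ represents $Q\lotimes_Rk$. The surjection $C\to T_i$ induces a map of $Q$-complexes $Q\otimes_RC\to T_i$, namely
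\[
\begin{tikzcd}
\fm/f_i\fm \ar[r]\ar[d] & R/f_iR \ar[d]\\
\fm/J_i \ar[r] & R/I\,.
\end{tikzcd}
\]
On $\operatorname{H}_0$ it is the identity of $k$. On $\operatorname{H}_1$ it is the map $f_iR/f_i\fm\to I/J_i$, which is bijective because the class of $f_i$ is a $k$-basis for each side.
\end{proof}

The next result is a counterpart of \cite[Theorem~3.12]{BILP}, where the test complexes are specified by means of the homotopy Lie algebra.

\begin{theorem}
\label{th:local}
If $\pdim_RS$ is finite and $T_1,\dots,T_n$ are proxy small in $\dcat S$, then $I$ is generated by a regular sequence.
\end{theorem}

\begin{proof}
We induct on $n$. There is nothing to prove if $n=0$, so assume $n\ge1$.

First we arrange that $f_1$ is a nonzerodivisor. By a theorem of Auslander and Buchsbaum, a nonzero ideal with a finite free resolution contains a nonzerodivisor; see \cite[Corollary~1.4.7]{BH}. Thus $I$ contains one, and its square lies in $\fm I$. So the ideal $(f_1)+\fm I$ is contained neither in an associated prime of $R$ nor in $\fm I$. By prime avoidance it contains a nonzerodivisor outside $\fm I$. This element is a unit multiple of $f_1$ modulo $\fm I$, so it can replace $f_1$ without changing any $J_i$ or $T_i$.

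Set $Q=R/(f_1)$. We claim that $\pdim_QS$ is finite. Let $K$ be the Koszul complex over $R$ on a finite generating set for $\fm$. Then $S\otimes_RK$ is the Koszul complex on a generating set for the maximal ideal of $S$. Since $\HH0{T_1\lotimes_Sk}=k$, Lemma~\ref{le:koszul}(2) gives $T_1\fbuilds[S]S\otimes_RK$. Restricting to $Q$ and using Lemma~\ref{le:test}(2) yields
\[
Q\lotimes_Rk\fbuilds[Q]S\otimes_RK\,.
\]
The complex $S\otimes_RK$ is small in $\dcat R$, because $S$ and $K$ are. By Lemma~\ref{le:sg} it is small in $\dcat Q$, so the complex
\[
k\lotimes_Q(S\otimes_RK)\simeq(k\lotimes_QS)\otimes_k(k\otimes_RK)
\]
has bounded homology. It has $k\lotimes_QS$ as a direct summand, since the differential of $k\otimes_RK$ is zero. This proves the claim.

The kernel of $Q\to S$ is minimally generated by the images of $f_2,\dots,f_n$. The ideals attached to these generators by \ref{ch:test} are the $J_i/(f_1)$ for $i\ge2$, so the corresponding $S$-complexes are again $T_2,\dots,T_n$. By induction $I/(f_1)$ is generated by a $Q$-regular sequence. Hence $I$ is generated by an $R$-regular sequence.
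\end{proof}

\section{Essentially of finite type maps}
\label{sec:eft}

\begin{chunk}
\label{ch:factorization}
Let $\vf\colon R\to S$ be a map of rings that is essentially of finite type, and fix a factorization
\[
R\lra P\lra S\,,\qquad P=U^{-1}R[x_1,\dots,x_e]\,,
\]
where the $x_j$ are indeterminates, $U$ is a multiplicatively closed set, and $P\to S$ is surjective, with kernel $I$. When $\vf$ is surjective one can take $P=R$.

The map $\vf$ is \emph{locally complete intersection} if $I_\fp$ is generated by a $P_\fp$-regular sequence for each prime $\fp\supseteq I$. It suffices to check this at maximal ideals, since regular sequences localize.
\end{chunk}

\begin{chunk}
\label{ch:models}
Choose a quasi-isomorphism of dg $P$-algebras $\ve\colon E\to S$ with each $E_i$ free over $P$; see \cite[Theorem~1]{Tate}. Consider the dg algebras
\[
A=S\otimes_RE\quad\text{and}\quad B=S\otimes_PE
\]
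and the natural maps $A\to B\to S$, the last of which sends $s\otimes a$ to $s\,\ve(a)$. As $P$ is flat over $R$, the complex $E$ is a flat resolution of $S$ over both $R$ and $P$. Thus
\[
\HH iA=\Tor^R_i(S,S)\,,\qquad \HH iB=\Tor^P_i(S,S)\,,\qquad \HH0B=S\,.
\]
The map $\ve\otimes E\colon E\otimes_RE\to A$ is a quasi-isomorphism compatible with the maps to $S$, so $A$ is a model for the derived enveloping algebra $S\lotimes_RS$. A quasi-isomorphism of dg algebras induces an equivalence of derived categories, so proxy smallness of $S$ can be tested over any such model.
\end{chunk}

\begin{lemma}
\label{le:models}
In the setting of \ref{ch:models} the following statements hold.
\begin{enumerate}[\rm(1)]
\item The dg $A$-module $B$ is small, and $B\builds[A]S$.
\item For each $M$ in $\dcat S$ there is an exact functor $F\colon\dcat A\to\dcat S$ that commutes with coproducts and satisfies $F(S)\simeq M$ and $F(B)\simeq S\lotimes_PM$.
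\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s_j$ be the image of $x_j$ in $S$. The Koszul complex on $x_1-s_1,\dots,x_e-s_e$ resolves $S$ over $S[x_1,\dots,x_e]$. Inverting $U$, whose elements map to units of $S$, gives a finite free resolution $L\to S$ over $S\otimes_RP$. Applying $-\otimes_PE$ yields a quasi-isomorphism $L\otimes_PE\to B$ of dg modules over $(S\otimes_RP)\otimes_PE=A$. Its source is the base change of $L$ to $A$, and so is small. The relation $B\builds[A]S$ is obtained from $B\builds[B]S$ by restriction.

(2) View $M$ as a dg $E$-module through $\ve$, and let $M'\to M$ be a semifree resolution over $E$. For a dg $A$-module $N$ set $F(N)=N\otimes_EM'$, where $E$ and $S$ act on $N$ through the two factors of $A$. This functor preserves quasi-isomorphisms, cones, and coproducts.

The natural map $S\otimes_EM'\to M$ is $S$-linear. It is a quasi-isomorphism, because both $M'\to S\otimes_EM'$ and the composite $M'\to M$ are. So $F(S)\simeq M$. Finally, the functor $-\otimes_PM'=(-\otimes_PE)\otimes_EM'$ preserves quasi-isomorphisms, so $F(B)=S\otimes_PM'$ represents $S\lotimes_PM$.
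\end{proof}

\begin{theorem}
\label{th:main}
Let $\vf\colon R\to S$ be an essentially of finite type map of commutative noetherian rings, with $P$, $A$, and $B$ as above. The following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $\vf$ is locally complete intersection;
\item $S\fbuilds[A]B$;
\item $S$ is proxy small in $\dcat{S\lotimes_RS}$ and $\Tor^R_i(S,S)=0$ for $i\gg0$;
\item $\pdim_PS$ is finite and proxy smallness ascends along $P\to S$;
\item $\pdim_PS$ is finite, and each $S$-complex with finite length homology that is proxy small in $\dcat P$ is proxy small in $\dcat S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3) Suppose $I$ can be generated by $r$ elements. For each prime $\fp\supseteq I$, the $P_\fp$-module $S_\fp$ is resolved by the Koszul complex on a regular sequence generating $I_\fp$. This complex has length at most $r$, and its differential vanishes modulo $I$. Hence $\pdim_PS\le r$, and the finitely generated $S$-modules $\HH iB=\Tor^P_i(S,S)$ are locally free, and zero for $i>r$.

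By \ref{ch:truncation} we get $S\fbuilds[B]B$, and so $S\fbuilds[A]B$. In view of Lemma~\ref{le:models}(1), this means that $B$ is a small proxy for $S$ in $\dcat A$. Moreover, a projective resolution over $P$ is a flat resolution over $R$, so $\Tor^R_i(S,S)=0$ for $i>r$.

(3)$\Rightarrow$(2) The homology of $A$ is bounded and $B$ is small over $A$, so the homology of $B$ is bounded. Thus $S\builds[B]B$ by \ref{ch:truncation}, and so $S\builds[A]B$. Now \eqref{eq:compact} gives $S\fbuilds[A]B$.

(2)$\Rightarrow$(4) Applying the functor in Lemma~\ref{le:models}(2) to $S\fbuilds[A]B\builds[A]S$ yields
\begin{equation}
\label{eq:transfer}
M\fbuilds[S]S\lotimes_PM\builds[S]M\quad\text{for each $M$ in $\dcat S$.}
\end{equation}
First take $M=\bigoplus_\fn S/\fn$, the sum over all maximal ideals of $S$. Complexes with bounded homology form a thick subcategory, so there is an integer $d$ such that $\Tor^P_i(S,S/\fn)=0$ for all $i>d$ and all $\fn$. Hence $S$ has projective dimension at most $d$ at each maximal ideal of $P$, and so $\pdim_PS\le d$.

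Now let $M$ be any $S$-complex that has a small proxy $W$ in $\dcat P$. Base change and \eqref{eq:transfer} give
\[
M\fbuilds[S]S\lotimes_PM\fbuilds[S]S\lotimes_PW\builds[S]S\lotimes_PM\builds[S]M\,.
\]
Thus $S\lotimes_PW$ is a small proxy for $M$ in $\dcat S$.

(4)$\Rightarrow$(5) Condition (5) is a special case of (4).

(5)$\Rightarrow$(1) Let $\fm\supseteq I$ be a maximal ideal of $P$, set $k=P/\fm$, and let $T_1,\dots,T_n$ be the complexes attached to $P_\fm\to S_\fm$ in \ref{ch:test}. Viewed over $S$, each $T_i$ has finite length homology. Viewed over $P$, it is isomorphic to $k\oplus\shift k$ by Lemma~\ref{le:test}(1), and so is proxy small by Lemma~\ref{le:koszul}(1). By hypothesis $T_i$ is then proxy small in $\dcat S$. By base change, $T_i\cong S_\fm\otimes_ST_i$ is proxy small in $\dcat{S_\fm}$. Since $\pdim_{P_\fm}S_\fm$ is finite, Theorem~\ref{th:local} shows that $I_\fm$ is generated by a regular sequence.
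\end{proof}

The equivalence of (1) and (3) is \cite[Theorem~5.2]{BILP}. When $\vf$ is surjective and $P=R$, one has $A=B$, and the five conditions are those of \cite[Theorem~3.2]{BILP}.

\begin{proof}[Proof of Theorems~\ref{ithm:eft} and \ref{ithm:local}]
When $\vf$ is flat, $\Tor^R_i(S,S)=0$ for $i\ge1$, and $A\to S\otimes_RS$ is a quasi-isomorphism compatible with the maps to $S$. So Theorem~\ref{ithm:eft} is the equivalence of (1) and (3). When $\vf$ is surjective, the flat and projective dimensions of $S$ over $R$ agree. So Theorem~\ref{ithm:local} is the equivalence of (1) and (4), with $P=R$.
\end{proof}

\begin{remark}
\label{re:credit}
The description of $B$ as a Koszul complex over $A$ comes from the proof of \cite[Theorem~5.2]{BILP}. For $P=R$, the argument for (3)$\Rightarrow$(2) is that of \cite[Lemma~1.7]{BILP}, and the one for (2)$\Rightarrow$(4) follows \cite[Theorem~8.3]{DGI2} and \cite{BILP}. There are two simplifications. Truncation treats (1)$\Rightarrow$(3) globally, so no local-to-global principle is required. And working with the relation $S\fbuilds[A]B$ removes the need to prove that proxy smallness ascends along $A\to B$.
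\end{remark}

\section{Morphisms of schemes}
\label{sec:schemes}

\begin{chunk}
\label{ch:schemes}
Let $Z$ be a noetherian scheme and $\dcat Z$ its derived category of quasi-coherent sheaves. As in \cite{BILP}, a \emph{thick $\otimes$-ideal} is a thick subcategory stable under tensoring with perfect complexes. When $Z$ is affine, every thick subcategory has this property. We use two general facts, neither of which involves complete intersections.
\begin{enumerate}[\rm(a)]
\item Each closed subset of $Z$ is the support of a perfect complex; see \cite[Lemma~3.4]{Thomason}.
\item Let $\mathcal G$ and $\mathcal W$ be complexes with bounded coherent homology. If $\mathcal G_z\fbuilds\mathcal W_z$ in $\dcat{\mathcal O_{Z,z}}$ for each $z\in Z$, then $\mathcal W$ is in the thick $\otimes$-ideal generated by $\mathcal G$; see \cite[Theorem~1.7]{BILMP}, which builds on work of Stevenson.
\end{enumerate}
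\end{chunk}

\begin{proof}[Proof of Theorem~\ref{ithm:schemes}]
The scheme $Z=Y\times_XY$ is noetherian and $\delta$ is a closed immersion, so $\mathcal G=\delta_*\mathcal O_Y$ is coherent. Cover $Y$ by affine opens $\spec S$, each mapping to an affine open $\spec R$ of $X$ with $R\to S$ flat and essentially of finite type. The morphism $f$ is locally complete intersection exactly when all these ring maps are. The open subschemes $\spec(S\otimes_RS)$ of $Z$ cover $\delta(Y)$, and on each of them $\mathcal G$ restricts to $S$.

Suppose a perfect complex with support $\delta(Y)$ lies in the thick $\otimes$-ideal generated by $\mathcal G$. Its restriction to $\spec(S\otimes_RS)$ lies in the thick subcategory generated by $S$ and has the same support as $S$. By Theorem~\ref{ithm:eft}, each map $R\to S$ is locally complete intersection.

Conversely, suppose $f$ is locally complete intersection, and use \ref{ch:schemes}(a) to choose a perfect complex $\mathcal W$ with support $\delta(Y)$. By Theorem~\ref{ithm:eft}, the module $S$ is proxy small over $S\otimes_RS$. By \ref{ch:support} and \eqref{eq:compact}, the restriction of $\mathcal W$ to $\spec(S\otimes_RS)$ therefore lies in the thick subcategory generated by $S$. Thus $\mathcal G_z\fbuilds\mathcal W_z$ for $z$ in $\delta(Y)$, while $\mathcal W_z\simeq0$ for all other $z$. Now \ref{ch:schemes}(b) completes the proof.
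\end{proof}

\end{document}
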